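\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{subProposition}[subsubsection]{Proposition}
\newtheorem{subLemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}

\newenvironment{eqn}{\refstepcounter{subsection}%
\begin{equation*}\tag{\thesubsection}}{\end{equation*}\ignorespacesafterend}
\newenvironment{subeqn}{\refstepcounter{subsubsection}%
\begin{equation*}\tag{\thesubsubsection}}{\end{equation*}\ignorespacesafterend}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\calO}{\mathcal O}
\newcommand{\frm}{\mathfrak m}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\mathrm{sm}}
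\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Geometric quadratic Chabauty by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chabauty's method bounds the number of rational points on a curve by
means of the $p$-adic closure of the Mordell--Weil group. In its
geometric quadratic version, due to Edixhoven and Lido, the jacobian is
replaced by a torsor over it, under a torus. Their main theorem bounds
the number of rational points in a residue disk by a computation
modulo~$p^2$. It rests on a parametrisation of the closure of the
integral points of the torsor, obtained from the two partial group laws
of the Poincar\'e biextension and their formal logarithms.

This article gives a shorter and more elementary proof of the
parametrisation and of the bound, under the same hypotheses. The theorem
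of the cube gives one congruence for the finite differences of the
coordinates of integral points, and Newton's interpolation formula turns
that congruence into the required power series.
\end{abstract}

\tableofcontents

\section{Introduction}
A curve $C$ over $\Q$ of genus $g\geq2$ has finitely many rational
points, by Faltings's theorem, but that theorem does not say when a list
of them is complete. Chabauty's method often does, if the Mordell--Weil
rank $r$ of the jacobian $J$ is less than~$g$. Quadratic
Chabauty~\cite{BD} reaches $r<g+\rho-1$, with $\rho$ the N\'eron--Severi
rank. Edixhoven and Lido~\cite{EL} gave it a geometric form: they lift
the curve to a $\Gm^{\rho-1}$-torsor $T$ over~$J$, and intersect it, in
$T(\Z_p)$, with the closure of~$T(\Z)$.

Our purpose is to simplify the proof of their main result,
\cite[Theorem~4.12]{EL}, which is Theorem~\ref{thm:finiteness} below.
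Most of the work behind it lies in \cite[Theorem~4.10]{EL}, here
Theorem~\ref{thm:closure}: in a residue disk, the closure of $T(\Z)$ is
parametrised by convergent power series that are at most quadratic
modulo~$p$. We prove both, for every odd prime of good reduction.

The proof in \cite[\S\S4--5]{EL} constructs integral points of $T$ from
$r^2+2r$ auxiliary points of a biextension, with its two partial group
laws. It then shows that the formal logarithm and exponential of a
\emph{family} of group schemes converge, interpolates both laws, and
follows the degrees through the construction. There are two other
approaches to the parametrisation. One trivialises the two formal group
laws simultaneously (\cite[\S9.2]{EL}, \cite[Chapter~2]{Lido}). The other
splits the biextension by the Coleman--Gross height (\cite[\S9.3]{EL},
\cite{DRHS}). These look for special coordinates in which the
parametrisation is polynomial. The generalisation to number
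fields~\cite{CLXY} and the algorithms in~\cite{HLLMP} also work with the
biextension.

We need no formula for the integral points and no special coordinates.
Over each $x$ in $J(\Z)$, a $\Gm$-torsor has exactly one integral point up
to sign. Let $\pm w(x)$ be its coordinate in an arbitrary local
trivialisation. We show that, on a residue disk,
\begin{quote}
\emph{for $k\geq3$, the multiplicative differences of order $k$ of $w$ are
$\pm1$ modulo~$p^k$.}
\end{quote}
The reason is that such a difference is, up to sign, the value of a
regular function that equals $1$ whenever one of the $k$ increments is
zero. This gives convergence and the bound on the degree at the same time.
The Poincar\'e bundle enters only through an identity in a Picard group,
so there are no compatibilities to check, and the only logarithm used is
that of~$1+p\Z_p$. We also shorten the final count of zeros, replacing
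the completeness and finite generation arguments of~\cite{EL} by the rank
of a lattice.

Sections~\ref{sec:alg} and~\ref{sec:formal} set up the objects,
following~\cite{EL}. Section~\ref{sec:main} states the two theorems and
deduces the second from the first, Section~\ref{sec:param} proves the
first, and Section~\ref{sec:rems} has two remarks.

The tools are classical. Proving analyticity by estimating the
coefficients of a Mahler series is the method of Poonen's
note~\cite{Poonen} on iterates of $p$-adic maps, which continues work of
Skolem, Mahler, Lech and Bell; it is the model for
Lemma~\ref{lem:newton}. The line bundles $\Theta_k$ below come from the
theory of cubical structures (\cite{Breen}, \cite{MB}). The adjustment by
roots of unity and the two inclusions that identify the closure in
Section~\ref{sec:closure} are ideas from \cite[\S\S5.2--5.3]{EL}. No lemma
or theorem of~\cite{EL} is assumed.

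\section{Algebraic geometry}\label{sec:alg}
Let $C$ be a proper, flat and regular model over $\Z$ of a smooth
geometrically connected curve of genus $g\geq2$, and let $b$ be
in~$C(\Z)$. Let $J$ and $J^\vee$ be the N\'eron models of its jacobian and
of the dual, and $j_b\colon C^\sm\to J$ the Abel--Jacobi map on the smooth
locus. Let $J^{\vee0}$ be the fibrewise identity component of~$J^\vee$,
and $m\geq1$ an integer such that multiplication by $m$ maps $J^\vee$
to~$J^{\vee0}$.

The Poincar\'e biextension extends uniquely to a $\Gm$-biextension of
$J\times J^{\vee0}$ (\cite[Expos\'e~VIII, Theorem~7.1]{SGA7}). Let $P$ be
the associated line bundle. All that we use about $P$ is that, for every
scheme~$S$, the pairing
\begin{eqn}\label{eq:pairing}
J(S)\times J^{\vee0}(S)\longrightarrow\Pic(S),\qquad
\langle x,y\rangle:=(x,y)^*P
\end{eqn}
is biadditive.

For $1\leq i\leq\rho-1$, let $f_i\colon J\to J^\vee$ be a morphism of group
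schemes, let $c_i$ be in $J^\vee(\Z)$, and put
\begin{eqn}\label{eq:T}
L_i:=(\id,\,mf_i+mc_i)^*P,\qquad
T:=L_1^\times\times_J\cdots\times_JL_{\rho-1}^\times,
\end{eqn}
with $L_i^\times$ the $\Gm$-torsor of generating sections of~$L_i$. Let
$U\subset C^\sm$ be open, and let $\wt{j_b}\colon U\to T$ be a lift
of~$j_b$. In \cite[\S2]{EL} these data are chosen in a particular way, with
finitely many sets $U(\Z)$ covering~$C(\Q)$. The theorems concern one given
triple $(T,U,\wt{j_b})$, and we prove them for any such triple.

For a map $h$ between commutative groups we put
$(\Delta_ah)(x):=h(x+a)-h(x)$; when the target is written
multiplicatively, this is a quotient. Then
\begin{eqn}\label{eq:diff}
(\Delta_{a_1}\cdots\Delta_{a_k}h)(x)=
\sum_{E\subset\{1,\ldots,k\}}\eps_E\,h\Bigl(x+\sum_{i\in E}a_i\Bigr),
\qquad \eps_E:=(-1)^{k-|E|}.
\end{eqn}
Let $\sigma_E\colon J^{k+1}\to J$ be the morphism
$(x,a_1,\ldots,a_k)\mapsto x+\sum_{i\in E}a_i$.

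We need two global facts. For every $S$, the map $J(S)\to\Pic(S)$ given by
\[
x\mapsto x^*L_i=\langle x,mf_i(x)\rangle+\langle x,mc_i\rangle
\]
has constant second differences, because (\ref{eq:pairing}) is biadditive.
So its differences of order at least $3$ vanish. Taking $S=J^{k+1}$, and
the projections for $x,a_1,\ldots,a_k$, we get the theorem of the cube in
the following form:
\begin{eqn}\label{eq:cube}
\Theta_k(L_i):=\bigotimes_E(\sigma_E^*L_i)^{\otimes\eps_E}
\quad\text{is trivial on $J^{k+1}$, for all $k\geq3$.}
\end{eqn}
Next, a regular function on $J^k$ is constant on the abelian
variety~$J^k_\Q$. The constant is an integer, as one sees on the zero
section, and it determines the function because $J^k$ is flat over~$\Z$.
Hence
\begin{eqn}\label{eq:units}
\calO(J^k)^\times=\{\pm1\}.
\end{eqn}

\section{From algebraic geometry to power series}\label{sec:formal}
From now on, $p>2$ is a prime such that $C$ is smooth over~$\Z_{(p)}$.

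Let $\Z_p\langle z_1,\ldots,z_l\rangle$ be the ring of power series over
$\Z_p$ whose coefficients tend to~$0$. Its elements define continuous
functions on~$\Z_p^l$, and can be substituted into each other. They are
determined by their values on~$\Z^l$: apply, one variable at a time,
Strassman's theorem that a non-zero element of $\Z_p\langle z\rangle$ has
finitely many zeros in~$\Z_p$. We say that such a series is \emph{of
type~$d$} if its reduction mod~$p$ has total degree at most~$d$.
Substituting series of type $d$ into a series of type~$1$ gives a series of
type~$d$.

Let $X$ be smooth over $\Z$ of relative dimension~$l$, and $x\in X(\F_p)$.
We write $X(\Z)_x$ and $X(\Z_p)_x$ for the sets of points that reduce
to~$x$. By \emph{parameters at $x$} we mean elements $y_1,\ldots,y_l$ that,
together with~$p$, generate the maximal ideal of~$\calO_{X,x}$. The
completion of $\calO_{X,x}$ is then $\Z_p[[y_1,\ldots,y_l]]$, so the
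functions $\tilde y_i:=y_i/p$ identify the residue disk $X(\Z_p)_x$
with~$\Z_p^l$. We put
$R_x:=\Z_p\langle\tilde y_1,\ldots,\tilde y_l\rangle$, a ring of functions
on that disk; in~\cite{EL} it is called $\calO(\wt X^p_x)^{\wedge_p}$.

If $\phi=\sum_\nu \phi_\nu y^\nu$ is in the maximal ideal, then $p$
divides~$\phi_0$, and
\begin{eqn}\label{eq:type1}
\phi/p=\phi_0/p+\sum_{\nu\neq0}p^{|\nu|-1}\phi_\nu\,\tilde y^\nu
\quad\text{is in $R_x$, and of type $1$.}
\end{eqn}
So morphisms of smooth schemes, and changes of parameters, are given on
residue disks by series of type~$1$. In particular, $R_x$ and the types of
its elements do not depend on the parameters.

\section{Integral points and the bound}\label{sec:main}
Fix $u\in U(\F_p)$, and put $t:=\wt{j_b}(u)$ and $\bar x:=j_b(u)$. When
$T(\Z)_t$ is empty, so is $U(\Z)_u$, and there is nothing to bound. We
therefore fix $\tilde t\in T(\Z)_t$, with image $x_0$ in~$J(\Z)$. The
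kernel $J(\Z)_0$ of $J(\Z)\to J(\F_p)$ is free of rank~$r$, as reduction
at an odd prime of good reduction is injective on torsion
(\cite[Appendix]{Katz}). A basis $x_1,\ldots,x_r$ of it gives a bijection
\[
\Z^r\longrightarrow J(\Z)_{\bar x},\qquad
n\mapsto x(n):=x_0+n_1x_1+\cdots+n_rx_r.
\]
Since $\Pic(\Z)=0$, each fibre of $T(\Z)\to J(\Z)$ is a torsor under
$\{\pm1\}^{\rho-1}$. Since $p>2$, the points of one fibre are distinct
mod~$p$. Hence
\begin{eqn}\label{eq:inj}
T(\Z)_t\longrightarrow J(\Z)_{\bar x}\quad\text{is injective.}
\end{eqn}
Let $y_1,\ldots,y_g$ be parameters of $J$ at~$\bar x$, and complete them to
parameters $y_1,\ldots,y_{g+\rho-1}$ of $T$ at~$t$.
Section~\ref{sec:param} contains the proof of the next statement.

\begin{Theorem}\label{thm:closure}
For each $n\in\Z^r$ there is a unique point $\kappa_\Z(n)$ in $T(\Z)_t$
over $x((p-1)n)$. The functions $\tilde y_i\circ\kappa_\Z$ are given by
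unique $\kappa_i$ in $\Z_p\langle z_1,\ldots,z_r\rangle$, of type $1$ for
$i\leq g$ and of type $2$ for $i>g$. These define the unique continuous
extension $\kappa\colon\Z_p^r\to T(\Z_p)_t$ of~$\kappa_\Z$, and the image
of $\kappa$ is the closure of~$T(\Z)_t$.
\end{Theorem}

\begin{Remark}
The map $\kappa_\Z$ of \cite[(4.9)]{EL} is defined by a formula in the
partial group laws. It is a map $\Z^r\to T(\Z)_t$ that lifts
$n\mapsto x((p-1)n)$, so by~(\ref{eq:inj}) it is the map above. Thus our
$\kappa$, and the ring $A$ below, are exactly those of~\cite{EL}.
\end{Remark}

We turn to the equations of the curve. As $j_b$ embeds $C_{\F_p}$
in~$J_{\F_p}$, one of $y_1,\ldots,y_g$, say~$y_1$, pulls back to a
parameter at~$u$. By~(\ref{eq:type1}), on $U(\Z_p)_u$ we have
$\tilde y_{i+1}=\psi_i(\tilde y_1)$ with $\psi_i$ of type~$1$. Put
$F_i:=\tilde y_{i+1}-\psi_i(\tilde y_1)$. Then
$R_t=\Z_p\langle\tilde y_1,F_1,\ldots,F_{g+\rho-2}\rangle$, and so:
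\begin{quote}
$F_1,\ldots,F_{g+\rho-2}$ generate the kernel of
$\wt{j_b}^*\colon R_t\to R_u$, they are of type~$1$, and
$F_1,\ldots,F_{g-1}$ lie in~$R_{\bar x}$.
\end{quote}
In what follows, the $F_i$ may be any elements with these three
properties. We define
\begin{eqn}\label{eq:A}
I:=(\kappa^*F_1,\ldots,\kappa^*F_{g+\rho-2}),\qquad
A:=\Z_p\langle z_1,\ldots,z_r\rangle/I,\qquad \ol A:=A/pA.
\end{eqn}
So $\ol A$ is the quotient of $\F_p[z_1,\ldots,z_r]$ by the reductions of
the~$\kappa^*F_i$.

\begin{Theorem}[Edixhoven--Lido]\label{thm:finiteness}
The reduction of $\kappa^*F_i$ has degree at most $1$ for $i<g$, and at
most $2$ for $i\geq g$. Suppose that $\ol A$ is finite. Then it is the
product of its localisations $\ol A_\frm$ at its finitely many maximal
ideals, and
\[
\#U(\Z)_u\;\leq\;
\#\bigl\{a\in\Z_p^r:\kappa(a)\in\wt{j_b}(U(\Z_p)_u)\bigr\}\;\leq\;
\sum_{\frm\,:\,\ol A/\frm=\F_p}\dim_{\F_p}\ol A_\frm.
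\]
\end{Theorem}
\begin{proof}
Each $F_i$ is of type~$1$, and involves only
$\tilde y_1,\ldots,\tilde y_g$ if $i<g$. So the degrees follow from
Theorem~\ref{thm:closure}. The product decomposition holds for every
finite commutative ring. The first inequality holds because $\wt{j_b}$ maps
$U(\Z)_u$ injectively to $T(\Z)_t$, which is contained in~$\kappa(\Z_p^r)$.

Each $a$ in the middle set is a zero of~$I$. Its reduction mod~$p$
therefore defines a maximal ideal $\frm$ of $\ol A$ with residue
field~$\F_p$; we also write $\frm$ for its inverse image in~$A$. Let
$a_1,\ldots,a_N$ be distinct zeros of $I$ that give the same~$\frm$. We must
show that $N\leq\dim_{\F_p}\ol A_\frm$.

Elements of $A$ outside $\frm$ take unit values at the~$a_j$, so evaluation
gives a morphism of $\Z_p$-algebras $A_\frm\to\Z_p^N$. Let $B$ be its
image. For each~$j$, some product of linear polynomials over $\Z_p$
vanishes at all our points except~$a_j$. Hence the $\Z_p$-submodule $B$ of
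$\Z_p^N$ is free of rank~$N$, and $\ol A_\frm=A_\frm/pA_\frm$ surjects onto
the $N$-dimensional space~$B/pB$.
\end{proof}

\begin{Remark}
The last step does not use that $\ol A$ is finite. It bounds the number of
solutions in one residue class of $\Z_p^r$ as soon as the corresponding
local ring of $\ol A$ has finite dimension over~$\F_p$.
\end{Remark}

\section{Parametrisation of integral points, by finite differences}
\label{sec:param}
We now prove Theorem~\ref{thm:closure}. First we estimate differences, then
we interpolate.

\subsection{Differences on the jacobian}\label{sec:diff}
For $k\geq1$, let $o:=(\bar x,0,\ldots,0)$ in $J^{k+1}(\F_p)$. For
$1\leq i\leq k$, let $Z_i\cong J^k$ be the closed subscheme of $J^{k+1}$
given by $a_i=0$. All $Z_i$ pass through~$o$.

\begin{subLemma}\label{lem:vanish}
If $\phi\in\calO_{J^{k+1},o}$ restricts to zero on each of
$Z_1,\ldots,Z_k$, then its values on $J^{k+1}(\Z_p)_o$ lie in~$p^k\Z_p$.
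\end{subLemma}
\begin{proof}
As $J$ is smooth, it has parameters at $0\in J(\F_p)$ that generate the
ideal of the zero section. Expand $\phi$ as a power series over~$\Z_p$,
using $y_1,\ldots,y_g$ on the first factor and a copy of these parameters
on each of the $k$ others. Restricting to $Z_i$ sets the variables of the
$i$th copy equal to zero. So each monomial occurring in $\phi$ contains a
variable from each of the $k$ copies. All variables take values
in~$p\Z_p$.
\end{proof}

Let $L$ be one of the~$L_i$, and let $s$ generate its stalk at~$\bar x$.
For $x$ in $J(\Z)_{\bar x}$, the $\Z$-module $x^*L$ is free of rank one,
and $s(x)$ generates $x^*L\otimes\Z_{(p)}$. So there is a unique positive
$w(x)\in\Z_{(p)}^\times$ with
\begin{subeqn}\label{eq:w}
x^*L=\Z\cdot w(x)\,s(x).
\end{subeqn}

\begin{subProposition}\label{prop:cong}
Let $x$ be in $J(\Z)_{\bar x}$ and let $a_1,\ldots,a_k$ be in~$J(\Z)_0$.
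\begin{enumerate}
\item[\rm(1)] For $k\geq1$ and $y\in\calO_{J,\bar x}$, the additive
difference $(\Delta_{a_1}\cdots\Delta_{a_k}y)(x)$ is $0$ modulo~$p^k$.
\item[\rm(2)] For $k\geq3$, the multiplicative difference
$(\Delta_{a_1}\cdots\Delta_{a_k}w)(x)$ is $\pm1$ modulo~$p^k$.
\end{enumerate}
\end{subProposition}
\begin{proof}
Let $Q:=(x,a_1,\ldots,a_k)$ in $J^{k+1}(\Z)_o$. For $i\notin E$, the maps
$\sigma_E$ and $\sigma_{E\cup\{i\}}$ agree on~$Z_i$, while their signs
$\eps_E$ and $\eps_{E\cup\{i\}}$ are opposite. Hence
$\sum_E\eps_E\,\sigma_E^*y$ restricts to zero on each~$Z_i$. Evaluating at
$Q$ and using Lemma~\ref{lem:vanish} gives~(1).

For~(2), let $\gamma$ be a global generator of $\Theta_k(L)$; it exists
by~(\ref{eq:cube}). Every $\sigma_E$ maps $o$ to~$\bar x$, so
$\Theta_k(s):=\bigotimes_E(\sigma_E^*s)^{\otimes\eps_E}$ generates
$\Theta_k(L)$ at~$o$, and
\[
\gamma=\theta\cdot\Theta_k(s)\qquad
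\text{with $\theta\in\calO_{J^{k+1},o}^\times$.}
\]
On $Z_i$ the factors of $\Theta_k(L)$ cancel in pairs. This trivialises
$\Theta_k(L)$ on all of~$Z_i$, sending $\Theta_k(s)$ to~$1$, and $\gamma$
to a global unit, which is $\pm1$ by~(\ref{eq:units}). So $\theta$
restricts to $\pm1$ on~$Z_i$. As $p>2$, the sign is determined by
$\theta(o)\in\F_p$, and is therefore the same for all~$i$. Replacing
$\gamma$ by $-\gamma$ if necessary, we may apply Lemma~\ref{lem:vanish} to
$\theta-1$, and get $\theta(Q)\equiv1$ modulo~$p^k$.

We now have two generators of the $\Z$-module $Q^*\Theta_k(L)$. One is
$\gamma(Q)=\theta(Q)\cdot\Theta_k(s)(Q)$. The other is the tensor product,
with exponents~$\eps_E$, of the generators~(\ref{eq:w}) at the
points~$\sigma_E(Q)$. By~(\ref{eq:diff}) it equals
$(\Delta_{a_1}\cdots\Delta_{a_k}w)(x)\cdot\Theta_k(s)(Q)$. The two agree up
to sign, which proves~(2).
\end{proof}

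\subsection{Newton interpolation}
For maps on~$\Z^r$, let $\Delta_j$ be the difference along the $j$th basis
vector. For $\nu\in\N^r$ put $\Delta^\nu:=\prod_j\Delta_j^{\nu_j}$,
$\binom z\nu:=\prod_j\binom{z_j}{\nu_j}$ and $|\nu|:=\sum_j\nu_j$. Let $h$
be a map from $\Z^r$ to a commutative group, such that $\Delta^\nu h=0$
whenever $|\nu|$ is large enough. Then we have Newton's formula
\begin{subeqn}\label{eq:newton}
h(n)=\sum_\nu\binom n\nu(\Delta^\nu h)(0)\qquad\text{for all $n\in\Z^r$.}
\end{subeqn}
Indeed, translation by $n$ is the operator $\prod_j(1+\Delta_j)^{n_j}$. The
$\Delta_j$ are nilpotent on the group generated by the translates of~$h$,
so the binomial expansion is valid there, also for negative~$n_j$.

Legendre's formula gives $v_p(k!)\leq(k-1)/(p-1)$ for $k\geq1$. As $p>2$,
\begin{subeqn}\label{eq:fact}
v_p(p^{k-1}/k!)\geq(k-1)/2\qquad\text{for all $k\geq1$.}
\end{subeqn}

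\begin{subLemma}\label{lem:newton}
Let $d$ be $1$ or~$2$. Let $h\colon\Z^r\to p\Z_p$ be such that
$\Delta^\nu h$ takes values in $p^{|\nu|}\Z_p$ whenever $|\nu|>d$. Then
$h/p$ is given by an element of $\Z_p\langle z_1,\ldots,z_r\rangle$ of
type~$d$.
\end{subLemma}
\begin{proof}
Consider the series
\[
H:=\sum_\nu\frac{(\Delta^\nu h)(0)}{p}\binom z\nu.
\]
With $k:=|\nu|$, the polynomial $k!\binom z\nu$ has integer coefficients
and degree~$k$. The terms with $k\leq d$ are therefore polynomials over
$\Z_p$ of degree at most~$d$, as $2$ is a unit. The terms with $k>d$ lie in
$(p^{k-1}/k!)\,\Z_p[z_1,\ldots,z_r]$, so by~(\ref{eq:fact}) they are
divisible by $p$ and tend to zero. Hence $H$ is in
$\Z_p\langle z_1,\ldots,z_r\rangle$ and of type~$d$.
Formula~(\ref{eq:newton}), applied to $h$ modulo each power of~$p$, gives
$h(n)=pH(n)$ for all $n\in\Z^r$.
\end{proof}

\subsection{The closure of the integral points}\label{sec:closure}
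Choose generators $s_i$ of the $L_i$ near $\bar x$ such that
$(s_i(\bar x))_i=t$. They trivialise $T$ near~$\bar x$, with fibre
coordinates $v_1,\ldots,v_{\rho-1}$ that are $1$ at~$t$.
By~(\ref{eq:type1}) it suffices to prove Theorem~\ref{thm:closure} with
$y_{g+i}=v_i-1$. Let $w_i$ be the function~(\ref{eq:w}) for $L_i$
and~$s_i$. The points of $T(\Z)$ over $x(n)$ are then exactly those with
$v_i=\pm w_i(x(n))$ for all~$i$.

As $p>2$, we have $\Z_p^\times=\mu_{p-1}\times(1+p\Z_p)$, and $\exp$ is an
isomorphism from $p^k\Z_p$ to $1+p^k\Z_p$ for each $k\geq1$. Write
\[
w_i(x(n))=\zeta_i(n)\exp(h_i(n)),\qquad
\zeta_i(n)\in\mu_{p-1},\quad h_i(n)\in p\Z_p.
\]
Part~(2) of Proposition~\ref{prop:cong} then says that, on all of~$\Z^r$,
\begin{subeqn}\label{eq:zeta_h}
\Delta^\nu\zeta_i=\pm1\quad\text{and}\quad
\Delta^\nu h_i\equiv0\bmod p^{|\nu|}\qquad\text{for $|\nu|\geq3$.}
\end{subeqn}
Let $D(n)$ be the point of $T(\Z_p)_t$ over $x(n)$ with $v_i=\exp(h_i(n))$
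for all~$i$.

We compute the coordinates of~$D$. For $j\leq g$, part~(1) of
Proposition~\ref{prop:cong} and Lemma~\ref{lem:newton} show that
$\tilde y_j(D(n))=y_j(x(n))/p$ is given by a series of type~$1$.
By~(\ref{eq:zeta_h}) and the same lemma, $h_i/p$ is given by a series $H_i$
of type~$2$. Hence $\tilde y_{g+i}\circ D$ is given by
\[
\frac{\exp(pH_i)-1}{p}=H_i+\sum_{k\geq2}\frac{p^{k-1}}{k!}H_i^k.
\]
By~(\ref{eq:fact}) this converges in $\Z_p\langle z_1,\ldots,z_r\rangle$
and is congruent to $H_i$ mod~$p$, so it is of type~$2$. In particular $D$
extends to a continuous map $\Z_p^r\to T(\Z_p)_t$.

We claim that
\begin{subeqn}\label{eq:incl}
D((p-1)\Z^r)\subset T(\Z)_t\subset D(\Z^r).
\end{subeqn}
A point of $T(\Z)_t$ lies over some~$x(n)$. Its fibre coordinates
$\pm\zeta_i(n)\exp(h_i(n))$ are $1$ mod~$p$, so the roots of unity
$\pm\zeta_i(n)$ in them are~$1$, and the point is~$D(n)$. This proves the
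second inclusion. Applied to~$\tilde t$, it also shows that
$\zeta_i(0)=\pm1$. By~(\ref{eq:zeta_h}), Newton's formula in the group
$\mu_{p-1}/\{\pm1\}$ now reads
\[
\zeta_i(n)=\pm\prod_{1\leq|\nu|\leq2}
\bigl((\Delta^\nu\zeta_i)(0)\bigr)^{\binom n\nu}.
\]
For $n$ in $(p-1)\Z^r$, the exponents $n_j$, $n_jn_l$ and $n_j(n_j-1)/2$
are multiples of $(p-1)/2$, the order of that group. Then all $\zeta_i(n)$
are~$\pm1$, and $D(n)$ is in~$T(\Z)$. This proves the first inclusion.

Put $\kappa(z):=D((p-1)z)$. By~(\ref{eq:incl}) and~(\ref{eq:inj}), for
$n\in\Z^r$ the point $\kappa(n)$ is the unique element of $T(\Z)_t$ over
$x((p-1)n)$. The coordinates of $\kappa$ have the stated types, and are
determined by their values on~$\Z^r$. Since $p-1$ is a unit in~$\Z_p$, the
image of $\kappa$ is $D(\Z_p^r)$. This set is compact and contains
$T(\Z)_t$, and its subset $\kappa(\Z^r)\subset T(\Z)_t$ is dense in it. So
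it is the closure of~$T(\Z)_t$, and Theorem~\ref{thm:closure} is
proved.\qed

\section{Two further remarks}\label{sec:rems}
Nothing in this section is needed for the proofs.

\subsection{Computing modulo $p^2$}
The reductions of the $\tilde y_i$ are functions on $T(\Z/p^2\Z)_t$.
By~(\ref{eq:newton}), the reductions of the $\kappa_i$ are determined by
the images in $T(\Z/p^2\Z)$ of the $\binom{r+2}{2}$ points $\kappa_\Z(n)$
with $n\in\N^r$ and $|n|\leq2$. The reductions of the $F_i$ are equations
of the affine line $\wt{j_b}(U(\Z/p^2\Z)_u)$. So these data
determine~$\ol A$. For producing them on a given curve, the partial group
laws remain a good tool; see \cite[\S\S6--8]{EL} and~\cite{HLLMP}.

\subsection{The congruence on an elliptic curve}
Section~\ref{sec:diff} uses only smoothness, (\ref{eq:cube})
and~(\ref{eq:units}), so Proposition~\ref{prop:cong} can already be seen in
genus one. Take for $J$ the N\'eron model of $Y^2+Y=X^3-X$, which has
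connected fibres, with $L=\calO(0)$ and $s=1$. Let $G=(0,0)$, and let
$d_n^2$ be the denominator of $X(nG)$, with $d_n>0$. For $p=3$ the
reduction $\bar x$ of $G$ has order~$7$, and $w(nG)=1/d_n$ for
$n\equiv1\bmod7$. We have
\[
d_1=1,\quad d_8=5,\quad d_{15}=314,\quad d_{22}=113689,\quad
d_{29}=1687054711,
\]
and indeed
\[
\frac{d_{22}\,d_8^3}{d_{15}^3\,d_1}\equiv1\bmod3^3,\qquad
\frac{d_{29}\,d_{15}^6\,d_1}{d_{22}^4\,d_8^4}\equiv1\bmod3^4.
\]

\end{document}
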